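# Stability and signs for canonical bases: the Hall algebra construction in all affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao and Xu constructed a bar-invariant basis of the composition algebra of a tame valued quiver. They showed that it is Lusztig's canonical basis up to signs, and removed the signs in types $\tilde B_n$ and $\tilde C_n$. We remove the signs in every affine type and show that their PBW basis is a basis over $\mathbb Z[v,v^{-1}]$. The main tool is a sign-free integral PBW theorem that holds for every symmetrizable Kac–Moody type and every slope function.

## 1. Introduction

Let $U$ be the positive part of the quantized enveloping algebra of a Cartan datum $(I,\cdot)$. Let $U_{\mathcal A}$ be its integral form over $\mathcal A=\mathbb Z[v,v^{-1}]$, and $\mathbf B$ its canonical basis. Integrality, bar-invariance and almost orthonormality characterize only $\mathbf B\sqcup-\mathbf B$. In symmetric type, positivity singles out $\mathbf B$. In non-symmetric type the signs need a separate argument.

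### 1.1. Previous results

For a tame valued quiver, Xiao and Xu [XX] construct Hall algebra elements $N(\mathbf c,\lambda)$, a PBW basis $E(\mathbf c,\lambda)$ and a bar-invariant basis $C(\mathbf c,\lambda)$, all over $\mathbb Q[v,v^{-1}]$. We recall them in §4.1. The following is known.

* In symmetric affine type the $C(\mathbf c,\lambda)$ form the canonical basis. This is due to Xiao, Xu and Zhao [XXZ], following [DDX, LXZ]. Wu and Xiao [WX] recently interpreted the transition coefficients geometrically in this case; see also [SZ].
* In general affine type they form the canonical basis **up to signs** [XX, Theorem 7.1]. The signs are removed in types $\tilde B_n$ and $\tilde C_n$ [XX, §9].

Other PBW bases are known to be unitriangular to $\mathbf B$ in finite type (see [W] for a recent treatment by folding) and in affine type [BN, MT]. In finite type, Baumann [Ba] studies the factorization of the classical bases along stability conditions at $v=1$. In all symmetrizable types, Tingley and Webster [TW, Theorem 2.4] factor the simple modules of KLR algebras along stability conditions. These modules give the dual canonical basis in symmetric type [VV], but not in general.

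### 1.2. New results

Number the vertices $1,\dots,n$ so that arrows go from smaller to larger vertices. Let $\delta$ be the minimal positive imaginary root.

**Theorem A.** *Let $\Gamma$ be any tame valued quiver without oriented cycles.*

1. *The elements $C(\mathbf c,\lambda)$ form the canonical basis. In the notation of [XX], $\Xi(C(\mathbf c,t_\lambda))=B(\mathbf c,t_\lambda)$.*
2. *The elements $E(\mathbf c,\lambda)$ form an $\mathcal A$-basis of $U_{\mathcal A}$. In the expansions of the $C$'s in the $E$'s and in the $N$'s, all off-diagonal coefficients lie in $v^{-1}\mathbb Z[v^{-1}]$.*
3. *The string of $C(0,\lambda)$ along $1,\dots,n,1,\dots,n,\dots$ is $(\lambda_1\delta,\lambda_2\delta,\dots)$.*

Part 1 settles the remaining types $\tilde A_{11}$, $\widetilde{BC}_n$, $\widetilde{BD}_n$, $\widetilde{CD}_n$, $\tilde F_{41}$, $\tilde F_{42}$, $\tilde G_{21}$, $\tilde G_{22}$. The proof is uniform and has no case analysis.

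The second result is not restricted to affine type. Let $\theta,\kappa$ be real linear forms on $\mathbb ZI$ with $\kappa(i)>0$ for all $i$, and put $\mu=\theta/\kappa$. For $\nu\neq0$ set
$$J_\nu=\sum_{\substack{\alpha+\beta=\nu,\ \alpha,\beta\ne0\\ \mu(\alpha)<\mu(\beta)}}U_\alpha U_\beta,\qquad U^{ss}_\nu=J_\nu^\perp,\qquad \mathbf B^{ss}_\nu=\mathbf B_\nu\setminus J_\nu .$$
Let $\pi:U_\nu\to U_\nu^{ss}$ be the orthogonal projection for Lusztig's form.

A *type* of weight $\nu$ is a sequence $\tau=(\tau_1,\dots,\tau_l)$ of nonzero weights with sum $\nu$ and $\mu(\tau_1)<\dots<\mu(\tau_l)$. Put $z=(\kappa,\theta)$, and let $\Delta_\tau$ be the convex polygonal line with vertices $z(\tau_1+\dots+\tau_p)$, $0\le p\le l$. For types of the same weight, write $\sigma<\tau$ if $\Delta_\sigma\ne\Delta_\tau$ and $\Delta_\sigma$ lies on or above $\Delta_\tau$.

An *HN sequence* is a sequence $\mathbf b=(b_1,\dots,b_l)$ in $\mathbf B^{ss}$ whose weights form a type $\tau(\mathbf b)$. Put $P(\mathbf b)=\pi(b_1)\cdots\pi(b_l)$, with $P(\emptyset)=1$.

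**Theorem B.** *For every Cartan datum and every $\mu$, the elements $P(\mathbf b)$ form an $\mathcal A$-basis of $U_{\mathcal A}$. There is a bijection $G$ from HN sequences to $\mathbf B$ such that*
$$G(\mathbf b)\in P(\mathbf b)+\sum_{\tau(\mathbf b')>\tau(\mathbf b)}v^{-1}\mathbb Z[v^{-1}]\,P(\mathbf b').$$

To my knowledge, Theorem B is new in non-symmetric indefinite type. From it we deduce Theorem C (§3): for every acyclic valued quiver, tame or wild, the Kashiwara operator of a stable exceptional module respects the canonical basis, signs included.

The constructions quoted from [XX] are listed in §4.1. The main theorem of [XX] is used only to translate Theorem A(1) into geometric notation.

## 2. Proof of Theorem B

### 2.1. Conventions

We follow [L]. Let $I=\{1,\dots,n\}$, let $u_i$ be the generators of $U$, and put $\operatorname{ht}(\nu)=\sum\nu_i$. The coproduct $r:U\to U\otimes U$ preserves integral forms. It is multiplicative for the product
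$$(x_1\otimes x_2)(y_1\otimes y_2)=v^{|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2,$$
and $(x,yy')=(r(x),y\otimes y')$. Write $r_\alpha(x)$ for the component of $r(x)$ in $U_\alpha\otimes U$.

We use two properties of $\mathbf B$ [L, 14.2–14.4].

**(B1)** $\mathbf B$ is a homogeneous $\mathcal A$-basis of $U_{\mathcal A}$ consisting of bar-invariant elements, and $(b,b')\in\delta_{bb'}+v^{-1}\mathbb Z[[v^{-1}]]$.

**(B2)** Each $u_i^aU$ is spanned by a subset of $\mathbf B$. Put $\mathbf B_{i;a}=(\mathbf B\cap u_i^aU)\setminus u_i^{a+1}U$. There is a bijection $\mathbf B_{i;0}\to\mathbf B_{i;a}$, $b'\mapsto b$, such that $u_i^{(a)}b'\in b+u_i^{a+1}U$.

Let $\{b^*\}\subset U$ be the dual basis. For $b,b'$ as in (B2) and all $y\in U$,
$$(b^*,u_i^{(a)}y)=(b'^*,y),\qquad (b^*,u_i^{a+1}y)=0.\tag{1}$$
Property (B2) also shows that $\mathfrak m^\nu=u_1^{(\nu_1)}\cdots u_n^{(\nu_n)}$ lies in $\mathbf B$.

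Let $\mathcal O\subset\mathbb Q(v)$ be the ring of functions regular at $\infty$, and put $\mathcal L=\sum_b\mathcal Ob$. Write $x\equiv y$ if $x-y\in v^{-1}\mathcal L$. Call $x\in U$ **crystalline** if $x\equiv b$ for some $b\in\mathbf B$.

By (B1) the form is anisotropic, so orthogonal projections exist. Also by (B1), if $x\in U_{\mathcal A}$ and $(x,x)\in1+v^{-1}\mathcal O$, then $x$ or $-x$ is crystalline.

### 2.2. An orthogonal decomposition

For a word $w=i_1\cdots i_p$ put $u_w=u_{i_1}\cdots u_{i_p}$. Call $w$ *semistable* if each nonempty prefix has slope at least that of $w$. Applying $z$ to the weights of the prefixes of $w$ gives a path in the plane. Cutting at the vertices of its lower convex hull factors $w$ into semistable words whose weights form a type $\tau(w)$.

If $w=w_1\cdots w_l$ and the weights of the $w_j$ form a type $\tau$, then $\tau(w)\ge\tau$. Equality holds exactly when all $w_j$ are semistable.

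Let $F^{\ge\tau}$ and $F^{>\tau}$ be the spans of the $u_w$ with $\tau(w)\ge\tau$ and with $\tau(w)>\tau$. The least type is $(\nu)$, and $J_\nu=F^{>(\nu)}$. Hence, for $x_j\in U_{\tau_j}$,
$$x_1\cdots x_l\in F^{\ge\tau},\qquad x_1\cdots x_l-\pi(x_1)\cdots\pi(x_l)\in F^{>\tau}.\tag{2}$$

Call a decomposition $\alpha=\sum_j\alpha_j$ *$\tau$-admissible* if $0\le\alpha_j\le\tau_j$ componentwise and $\theta(\alpha_j)\ge\mu(\tau_j)\kappa(\alpha_j)$ for all $j$.

**Lemma 2.1.**

(a) *The only $\tau$-admissible decomposition of $\tau_1+\dots+\tau_p$ is $(\tau_1,\dots,\tau_p,0,\dots,0)$.*

(b) *Let $\sigma$ be a type of the same weight as $\tau$. If all partial sums of $\sigma$ have $\tau$-admissible decompositions, then $\sigma\le\tau$.*

*Proof.* Put $\mu_j=\mu(\tau_j)$. For an admissible decomposition and any real $t$,
$$(\theta-t\kappa)(\alpha)\ge\sum_j(\mu_j-t)\kappa(\alpha_j)\ge\sum_{\mu_j<t}(\mu_j-t)\kappa(\tau_j).$$
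The right side is the minimum of $\theta-t\kappa$ on $\Delta_\tau$. So $z(\alpha)$ lies on or above $\Delta_\tau$.

If $z(\alpha)$ is the $p$-th vertex, take $\mu_p<t<\mu_{p+1}$, where $\mu_0=-\infty$ and $\mu_{l+1}=\infty$. Equality then forces the decomposition in (a). This proves (a). In (b) it shows that $\Delta_\sigma$ lies on or above $\Delta_\tau$, and that $\Delta_\sigma=\Delta_\tau$ implies $\sigma=\tau$. ∎

Put $U^\tau=U^{ss}_{\tau_1}\cdots U^{ss}_{\tau_l}$.

**Proposition 2.2.** *The sum $U_\nu=\bigoplus_\tau U^\tau$ is orthogonal, and $F^{\ge\tau}=\bigoplus_{\sigma\ge\tau}U^\sigma$. Multiplication $\bigotimes_jU^{ss}_{\tau_j}\to U^\tau$ is an isometry. The projection $\pi$ preserves $U_{\mathcal A}$.*

*Proof.* Let $x=x_1\cdots x_l$ with $x_j\in U^{ss}_{\tau_j}$. We have $r_{\alpha_j}(x_j)=0$ unless $\theta(\alpha_j)\ge\mu(\tau_j)\kappa(\alpha_j)$. So $r_\alpha(x)$ is a sum over the $\tau$-admissible decompositions of $\alpha$.

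By Lemma 2.1(b), $(U^\tau,U^\sigma)\ne0$ implies $\sigma\le\tau$. By symmetry it implies $\sigma=\tau$. By Lemma 2.1(a), $r_{\tau_1}(x)=x_1\otimes x_2\cdots x_l$, which gives the isometry by induction on $l$.

By (2), $F^{\ge\tau}=U^\tau+F^{>\tau}$. Descending induction gives the formula for $F^{\ge\tau}$, and in particular for $U_\nu$.

By the isometry, the orthogonal projection onto $U^\tau$ is the composite of the $\tau$-component of the iterated coproduct, $\pi^{\otimes l}$, and multiplication. For $l\ge2$ it preserves $U_{\mathcal A}$, by induction on $\operatorname{ht}\nu$. The projection $\pi$ is the identity minus the sum of these projections. ∎

### 2.3. Theorem B up to signs

**Proposition 2.3.** *There are a bijection $G$ from HN sequences to $\mathbf B$ and signs $\epsilon(\mathbf b)$ such that*
$$P(\mathbf b)\in\epsilon(\mathbf b)G(\mathbf b)+\sum_{\tau(\mathbf b')>\tau(\mathbf b)}v^{-1}\mathbb Z[v^{-1}]\,G(\mathbf b').\tag{3}$$
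*For sequences of length one, $G(b)=b$ and $\epsilon(b)=1$.*

*Proof.* We use induction on the height of the weight $\nu$. Consider first the types $\tau\ne(\nu)$. By induction and Proposition 2.2, the corresponding $P(\mathbf b)$ lie in $U_{\mathcal A}$, are almost orthonormal, and give bases of the spaces $U^\tau$. Hence $P(\mathbf b)\equiv\epsilon(\mathbf b)G(\mathbf b)$ for some signs and some distinct elements $G(\mathbf b)\in\mathbf B$.

We prove (3) by descending induction on $\tau=\tau(\mathbf b)$. By this induction, $F^{>\tau}$ is spanned by the $G(\mathbf b')$ with $\tau(\mathbf b')>\tau$. By (2), any other element of $\mathbf B$ has the same coefficient in $P(\mathbf b)$ as in $b_1\cdots b_l$. That coefficient is bar-invariant and lies in $\mathbb Z[v^{-1}]$, so it is constant. This gives (3).

In particular, these $G(\mathbf b)$ span $J_\nu$, so they exhaust $\mathbf B\cap J_\nu$. For $b\in\mathbf B_\nu^{ss}$ write
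$$\pi(b)=b+\sum_{b'\in\mathbf B\cap J_\nu}c_{b'}b',\qquad c_{b'}\in\mathcal A.$$
Pair this with the elements of $\mathbf B\cap J_\nu$. Their Gram matrix is invertible over $\mathcal O$, so (B1) gives $c_{b'}\in v^{-1}\mathcal O$. This is (3) for $\tau=(\nu)$. ∎

It remains to prove that all $\epsilon(\mathbf b)$ equal $1$. We transfer this from a different basis, for which the corresponding constants are dimensions of vector spaces.

### 2.4. The signs

Call two bases of a finite-dimensional space *matched* if they can be ordered so that the transition matrix is unitriangular.

**Lemma 2.4.**

(a) *Tensor products of matched bases are matched. If subspaces $V''\subset V'$ are spanned by subsets of each of two matched bases, then the induced bases of $V'/V''$ are matched.*

(b) *If $\{x_a\}$ and $\{c_ax_a\}$ are both matched with the same basis $\mathcal Y$, then all $c_a=1$.*

*Proof.* (a) For tensor products use the lexicographic order. For subquotients, index the two bases as $x_a,y_a$ so that the matrix is unitriangular. If $x_a\in V'$ then $y_a\in V'$, and conversely. The same holds for $V''$. So the induced matrix is a principal submatrix.

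(b) An invertible triangular matrix has exactly one nonzero term in the Leibniz expansion of its determinant. So there is exactly one bijection $a\mapsto y_a\in\mathcal Y$ such that $y_a$ occurs in $x_a$ for every $a$. By hypothesis, $y_a$ has coefficient $1$ both in $x_a$ and in $c_ax_a$. ∎

Let $X_\nu$ be the space of $\mathcal A$-linear maps $U_{\mathcal A}\cap U_\nu\to\mathbb Q$, where $v$ acts on $\mathbb Q$ as $1$. An element $\chi$ is determined by the numbers $\chi(w)=\chi(u_w)$. One basis of $X_\nu$ consists of the maps $\chi_b=(b^*,\cdot)|_{v=1}$ for $b\in\mathbf B_\nu$.

A second basis comes from the KLR algebra $R(\nu)$ of the Cartan datum, over $\mathbb C$. We consider finite-dimensional graded modules up to shift, and put $\chi_L(w)=\dim e(w)L$. The following facts are in [KL1, §§2.6, 3.2], and [KL2] extends them to all Cartan data.

* The $\chi_L$ with $L$ simple form a basis of $X_\nu$.
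* Induction $\circ$ is left adjoint to restriction, and $\chi_{L\circ L'}$ is the shuffle product of $\chi_L$ and $\chi_{L'}$.
* Let $L$ be simple, and let $a$ be maximal such that some word of $L$ begins with $i^a$. Then there is a simple $L'$ with $\chi_L(i^aw)=a!\,\chi_{L'}(w)$ for all $w$, and the pair $(a,L')$ determines $L$.

The next lemma is the standard argument for perfect bases; compare [BK].

**Lemma 2.5.** *The bases $\{\chi_b\}$ and $\{\chi_L\}$ are matched.*

*Proof.* Both families have the following property, the first by (1). If $a$ is maximal with $\chi(u_i^{(a)}\,\cdot\,)\ne0$, then $\chi(u_i^{(a)}\,\cdot\,)$ belongs to the same family, and together with $a$ it determines $\chi$.

Apply this successively along $(i_1,i_2,\dots)=(1,\dots,n,1,\dots,n,\dots)$. Each period lowers a nonzero weight. So we obtain a finitely supported sequence $\mathbf a(\chi)$, the *string* of $\chi$, and it determines $\chi$ within its family.

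Put $u^{\mathbf a}=u_{i_1}^{(a_1)}u_{i_2}^{(a_2)}\cdots$. Then $\chi(u^{\mathbf a(\chi)})=1$, and $\chi(u^{\mathbf a})=0$ for lexicographically larger $\mathbf a$. Now expand $\chi_L$ in the $\chi_b$. The largest string that occurs must be $\mathbf a(\chi_L)$, and its coefficient must be $1$. Ordering both bases by strings proves the lemma. ∎

Let $X_\nu^{ss}\subset X_\nu$ consist of the elements supported on semistable words.

**Lemma 2.6.** *The members of each family are in bijection with the sequences $(\chi_1,\dots,\chi_l)$ of members lying in $X^{ss}$ whose weights form a type $\tau$. The member $\chi$ corresponding to such a sequence vanishes on $w$ unless $\tau(w)\le\tau$. For semistable words $w_j$ of weight $\tau_j$,*
$$\chi(w_1\cdots w_l)=c\prod_j\chi_j(w_j).\tag{4}$$
*Here $c=\epsilon(\mathbf b)$ for $\chi=\chi_{G(\mathbf b)}$, and $c=1$ for $\chi=\chi_L$.*

*Proof.* By Propositions 2.2 and 2.3, $F^{\ge\tau}$ is spanned by the $G(\mathbf b)$ with $\tau(\mathbf b)\ge\tau$. This gives the vanishing for the first family. Formula (4) follows from (2), (3) and
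$$\pi(u_{w_j})=\sum_{b\in\mathbf B^{ss}}(b^*,u_{w_j})\,\pi(b).$$
In particular, $\chi_b\in X^{ss}$ exactly when $b\in\mathbf B^{ss}$.

For the second family the statement is essentially [TW, Theorem 2.4]. We recall the argument. Let $L_j$ be simple with $\chi_{L_j}\in X^{ss}_{\tau_j}$, and put $M=L_1\circ\dots\circ L_l$. By the shuffle formula and Lemma 2.1, all words of $M$ have type at most $\tau$, and $\operatorname{Res}_\tau M=L_1\boxtimes\dots\boxtimes L_l$.

This restriction is simple and generates $M$. So $\operatorname{Res}_\tau$ kills every proper submodule, and $M$ has a unique simple quotient $L$. It satisfies $\operatorname{Res}_\tau L=L_1\boxtimes\dots\boxtimes L_l$. Thus $\chi_L$ has the stated properties with $c=1$, and $L$ determines $\tau$ and the $L_j$.

Conversely, let $L$ be simple, and let $\tau$ be maximal among the types of its words. Choose a simple submodule $L_1\boxtimes\dots\boxtimes L_l$ of $\operatorname{Res}_\tau L$. By maximality, all words of all $L_j$ are semistable. By adjunction, $L$ is a quotient of $L_1\circ\dots\circ L_l$. ∎

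*Proof of Theorem B.* Let $X^{\le\tau}$ and $X^{<\tau}$ consist of the elements of $X_\nu$ supported on words of type $\le\tau$ and $<\tau$.

In either family, these spaces are spanned by the members of type $\le\tau$ and $<\tau$. Indeed, suppose a linear combination involves some other type, and let $\sigma$ be a maximal such type. Only members of type $\sigma$ contribute on words of type $\sigma$. By (4) they are linearly independent there, so the combination does not vanish on those words.

By (4), restriction to words of type $\tau$ identifies $X^{\le\tau}/X^{<\tau}$ with $\bigotimes_jX^{ss}_{\tau_j}$. Lemmas 2.4(a) and 2.5 show that
$$\{\epsilon(\mathbf b)\,\chi_{b_1}\otimes\dots\otimes\chi_{b_l}\}\quad\text{is matched with}\quad\{\chi_{L_1}\otimes\dots\otimes\chi_{L_l}\}.$$
The same lemmas, applied to each $X^{ss}_{\tau_j}$ and then to the tensor product, show that $\{\chi_{b_1}\otimes\dots\otimes\chi_{b_l}\}$ is matched with the same basis. Lemma 2.4(b) gives $\epsilon(\mathbf b)=1$. Inverting (3) finishes the proof. ∎

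We will use Theorem B in the following form. Given $\theta$, take $\kappa=\operatorname{ht}$. Let $U^{<}$ be spanned by the $P(\mathbf b)$ with all slopes negative, and $U^{\ge}$ by those with all slopes nonnegative. By Proposition 2.2:

* $x\in U^{<}$ if $(x,UU_\beta)=0$ for all $\beta\ne0$ with $\theta(\beta)\ge0$;
* $y\in U^{\ge}$ if $r_\alpha(y)=0$ for all $\alpha$ with $\theta(\alpha)<0$.

**Corollary 2.7.** *Let $x_1,\dots,x_p\in U^{<}$ be crystalline and homogeneous of distinct weights, and let $y_1,\dots,y_p\in U^{\ge}$. Then $\sum x_ay_a$ is crystalline if and only if one $y_a$ is crystalline and the others are $\equiv0$.*

*Proof.* By Theorem B, an element is crystalline exactly when its coordinates in the basis $P$ lie in $\mathcal O$ and specialize at $v=\infty$ to a standard basis vector. Each HN sequence is uniquely a concatenation $\mathbf b'\mathbf b''$ of its negative and nonnegative parts, and $P(\mathbf b'\mathbf b'')=P(\mathbf b')P(\mathbf b'')$. So the coordinates of $\sum x_ay_a$ are the products of a coordinate of some $x_a$ with a coordinate of the corresponding $y_a$. The claim follows. ∎

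## 3. Kashiwara operators of stable exceptional modules

Let $\Gamma$ be any valued quiver without oriented cycles, with vertices numbered as in §1.2 and Euler form $\langle\cdot,\cdot\rangle$. Let $k$ run over finite fields with $|k|\to\infty$, and specialize $v$ to $\sqrt{|k|}$. Write $d(\nu)$ for the $k$-dimension of a module with dimension vector $\nu$, and $a_M=|\operatorname{Aut}M|$.

The real Ringel–Hall algebra $\mathcal H_k$ has a basis $[M]$ indexed by isomorphism classes of modules. Its product, coproduct and inner product are
$$[M][N]=v^{\langle M,N\rangle}\sum_Xg^X_{MN}[X],$$
$$r[X]=\sum_{M,N}v^{\langle M,N\rangle}g^X_{MN}\frac{a_Ma_N}{a_X}[M]\otimes[N],\qquad([M],[N])=\delta_{MN}\frac{v^{2\dim_kM}}{a_M}.$$
Here $g^X_{MN}$ counts the submodules of $X$ isomorphic to $N$ with quotient isomorphic to $M$. Put $\langle M\rangle=v^{\dim_k\operatorname{End}M-\dim_kM}[M]$, so that $\|\langle M\rangle\|^2=|\operatorname{End}M|/a_M$.

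By Ringel and Green [Ri, G], $r$ is multiplicative for the twisted product. Moreover, sending $u_i$ to the simple module at $i$ identifies $U$ with an algebra of families $(x_k)_k$, compatibly with $r$ and the form. Statements about families are understood for all large $|k|$.

Write $x\approx y$ if $\|x_k-y_k\|\to0$. On $U$ this is the relation $\equiv$. A family is *supported on* a class of modules if it is a linear combination of members of that class. With our numbering of the vertices,
$$\mathfrak m^\nu=v^{\langle\nu,\nu\rangle-d(\nu)}\sum_{\underline{\dim}M=\nu}[M].\tag{5}$$

For a real linear form $\partial$, let $\mathcal R_\partial$ consist of the modules $M$ with $\partial(M)=0$ and $\partial(N)\le0$ for all submodules $N$. It is an abelian subcategory. It is closed under extensions, and under submodules and quotients on which $\partial$ vanishes. Consequently:

$(*)$ If $y$ is supported on $\mathcal R_\partial$ and $r_\alpha(y)\ne0$, then $\partial(\alpha)\ge0$. If $\partial(\alpha)=0$, both tensor factors of $r_\alpha(y)$ are supported on $\mathcal R_\partial$.

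**Lemma 3.1.**

(a) *The sum of all $[M]$ with $M\in\mathcal R_\partial$ of dimension vector $\nu$ lies in $U_{\mathcal A}$.*

(b) *If $\operatorname{Ext}^1(M,M)=0$ and $\underline{\dim}M=\nu$, then $\langle M\rangle\approx\mathfrak m^\nu$.*

*Proof.* (a) This is Reineke's recursion [Re]. Let $1_\nu$ be the sum of all modules of dimension vector $\nu$, and $1^{ss}_\nu$ the sum of those that are semistable for the slope $\partial/\operatorname{ht}$. Uniqueness of Harder–Narasimhan filtrations gives
$$1_\nu=\sum_\tau v^{-\sum_{a<b}\langle\tau_a,\tau_b\rangle}\,1^{ss}_{\tau_1}\cdots1^{ss}_{\tau_l}.$$
Now use (5) and induction on $\operatorname{ht}\nu$.

(b) By (5), $\langle M\rangle$ is the orthogonal projection of $\mathfrak m^\nu$ onto $\mathbb R[M]$. Also $\|\langle M\rangle\|\ge1$ and $\|\mathfrak m^\nu\|\to1$. ∎

**Theorem C.** *For each $k$, let $L$ be a simple object of $\mathcal R=\mathcal R_\partial$ with $\operatorname{Ext}^1(L,L)=0$ and with dimension vector $\beta$ independent of $k$. Let $D$ be the adjoint of left multiplication by $\langle L\rangle$.*

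*Every $x$ supported on $\mathcal R$ is uniquely a sum $\sum_a\langle L^a\rangle y_a$ with $y_a$ supported on $\mathcal R$ and $Dy_a=0$. Put*
$$\tilde f_Lx=\sum_a\langle L^{a+1}\rangle y_a.$$
*Then $\|\tilde f_Lx\|\le\sqrt2\,\|x\|$. If $x$ is a crystalline element of $U$, so is $\tilde f_Lx$.*

*Proof.* Put $\eta=\langle\beta,\beta\rangle\operatorname{ht}-\operatorname{ht}(\beta)\langle\beta,\cdot\rangle$. Then $\eta(\beta)=0$. Any other simple object $L'$ of $\mathcal R$ has $\operatorname{Hom}(L,L')=0$, so $\eta(L')>0$. Thus $\eta\ge0$ on $\mathcal R$, with equality only on the powers of $L$.

In particular, $L^a$ is the only object of $\mathcal R$ with dimension vector $a\beta$. By Lemma 3.1, $\langle L^a\rangle$ is a crystalline element of $U_{\mathcal A}$. It is the $a$-th divided power of $\langle L\rangle$.

The operator $D$ is obtained by pairing the first factor of $r$ with $\langle L\rangle$. So it preserves $U$, and by $(*)$ it preserves the property of being supported on $\mathcal R$. Among elements supported on $\mathcal R$, whether in $\mathcal H_k$ or in $U$, the kernel of $D$ is the orthogonal complement of the image of multiplication by $\langle L\rangle$. Iterating gives the decomposition of $x$, with $y_a\in U$ if $x\in U$.

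Let $y$ be supported on $\mathcal R$ with $Dy=0$. By $(*)$, $r_{a\beta}(y)$ is a multiple of $[L^a]\otimes D^ay$. Hence
$$r_{a\beta}(y)=0\qquad(a>0).\tag{6}$$
For $a'\ge a$, multiplicativity of $r$ together with $(*)$ and (6) gives $r_{a'\beta}(\langle L^a\rangle y)=\delta_{aa'}\langle L^a\rangle\otimes y$. So the summands of $x$ are orthogonal, and
$$\|\langle L^a\rangle y\|^2=\|y\|^2\prod_{j=1}^a\bigl(1-|\operatorname{End}L|^{-j}\bigr)^{-1}.$$
This proves uniqueness and the norm bound.

Now let $x\in U$. Put $\theta=\partial+\varepsilon\eta-\varepsilon^2\operatorname{ht}$, with $\varepsilon>0$ small enough for the finitely many weights involved.

A nonzero submodule of $L^a$ either has $\partial<0$ or is a power of $L$. In both cases it has $\theta<0$, so $\langle L^a\rangle\in U^{<}$.

Suppose $\alpha\ne0$ and $r_\alpha(y_a)\ne0$. By $(*)$ and (6), either $\partial(\alpha)>0$, or $\partial(\alpha)=0<\eta(\alpha)$. In both cases $\theta(\alpha)>0$, so $y_a\in U^{\ge}$.

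The last assertion follows by applying Corollary 2.7 to $x$ and then to $\tilde f_Lx$. ∎

## 4. Proof of Theorem A

### 4.1. The setting

Now let $\Gamma$ be tame, modulated as in [XX], and let $\partial=\langle\delta,\cdot\rangle$ be the defect. We recall the following facts from [DR] and [XX, §3].

The dimension vectors of indecomposable modules are positive roots. List the indecomposables as
$$M_0,M_{-1},\dots\ (\partial<0),\qquad\text{regular ones }(\partial=0),\qquad\dots,M_2,M_1\ (\partial>0),$$
treating the regular ones as a single block. If $X$ comes strictly before $Y$, then $\operatorname{Hom}(Y,X)=0=\operatorname{Ext}^1(X,Y)$.

Each $M_t$ is rigid and is the only indecomposable with its dimension vector, a real root $\beta_t$. Each of the sets $\{\beta_0,\dots,\beta_t\}$ ($t\le0$) and $\{\beta_1,\dots,\beta_t\}$ ($t>0$) is the set of positive roots made negative by some Weyl group element.

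The regular modules form the category $\mathcal R=\mathcal R_\partial$. It is the product of the nonhomogeneous tubes $\mathcal T_1,\dots,\mathcal T_s$ and the homogeneous part $\mathcal R_h$. The objects of $\mathcal R_h$ have dimension vectors in $\mathbb N\delta$, and its Hall algebra is commutative.

Whenever $\operatorname{Hom}(Y,X)=0=\operatorname{Ext}^1(X,Y)$, the definitions give
$$\langle X\rangle\langle Y\rangle=\langle X\oplus Y\rangle,\qquad\|\langle X\oplus Y\rangle\|=\|\langle X\rangle\|\,\|\langle Y\rangle\|.\tag{7}$$

The Hall algebra of $\mathcal T_j$ is that of the nilpotent representations of a cyclic quiver over an extension of $k$. Its objects $M(\xi)$ are indexed by multisegments. We use the following; see [DDX] and [L, 17.3].

**(T)** The $\langle M(\xi)\rangle$ span an $\mathcal A$-algebra. The $\langle L^a\rangle$, for $L$ simple in $\mathcal T_j$, generate an integral form of the positive part of a quantum affine algebra of type $A$. Its canonical basis is indexed by the aperiodic $\xi$ and satisfies
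$$b_\xi\in\langle M(\xi)\rangle+\sum_{\xi'<\xi}v^{-1}\mathbb Z[v^{-1}]\langle M(\xi')\rangle,$$
where $<$ is the degeneration order. Moreover, $b_\xi\approx\tilde f_{L_1}\cdots\tilde f_{L_p}1$ for suitable simple objects $L_1,\dots,L_p$ of $\mathcal T_j$.

Put $H_m=v^{-d(m\delta)}\sum[M]$, summed over $M\in\mathcal R_h$ of dimension vector $m\delta$. For partitions $\rho,\lambda$ put $H_\rho=\prod_aH_{\rho_a}$ and
$$S_\lambda=\det(H_{\lambda_a-a+b})=\sum_\rho k_{\lambda\rho}H_\rho,\qquad k_{\lambda\rho}\in\mathbb Z.$$

Let $\mathbf c=(\mathbf c_-,\mathbf c_0,\mathbf c_+)$ index a preprojective, a nonhomogeneous regular and a preinjective module. Thus $\mathbf c_\pm$ are lists of multiplicities and $\mathbf c_0=(\xi_1,\dots,\xi_s)$. For $\omega=(\mathbf c,\lambda)$ put
$$N(\omega)=\langle M(\mathbf c_-)\rangle\langle M(\mathbf c_0)\rangle S_\lambda\langle M(\mathbf c_+)\rangle.$$
Call $\omega$ *aperiodic* if all $\xi_j$ are. For indices of the same weight, $(\mathbf c',\lambda')\prec(\mathbf c,\lambda)$ means that one of the following holds:

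* $\mathbf c'_-\ge\mathbf c_-$ and $\mathbf c'_+\ge\mathbf c_+$ lexicographically, not both with equality;
* $\mathbf c'_\pm=\mathbf c_\pm$ and $|\lambda'|<|\lambda|$;
* $\mathbf c'_\pm=\mathbf c_\pm$, $|\lambda'|=|\lambda|$, and $\mathbf c'_0<\mathbf c_0$ in the product of the degeneration orders;
* $\mathbf c'=\mathbf c$ and $\lambda'>\lambda$ lexicographically.

We quote three statements [XX, Propositions 4.3, 5.11, 5.12]. The last two define $E$ and $C$.

**(X1)** $(N(\omega),N(\omega'))\in\delta_{\omega\omega'}+v^{-1}\mathcal O$.

**(X2)** $\mathbb Q\otimes U_{\mathcal A}$ has a $\mathbb Q[v^{\pm1}]$-basis $E(\omega)$, indexed by the aperiodic $\omega$. The difference $E(\omega)-N(\omega)$ is a $\mathbb Q[v^{\pm1}]$-combination of the $N(\omega')$ with $\omega'\prec\omega$ not aperiodic.

**(X3)** For aperiodic $\omega$, there is a unique bar-invariant element $C(\omega)\in E(\omega)+\sum_{\omega'\prec\omega}v^{-1}\mathbb Q[v^{-1}]E(\omega')$.

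By (X2), the $E$-coordinates of an element of $U$ are its aperiodic $N$-coordinates.

Let $\operatorname{res}$ be the orthogonal projection onto the span of the modules in $\mathcal R_h$. It is multiplicative on homogeneous elements of defect zero, because $\mathcal R_h$ is closed under extensions and under submodules and quotients of defect zero. By (5), $\operatorname{res}\mathfrak m^\nu=H_j$ if $\nu=j\delta$, and $\operatorname{res}\mathfrak m^\nu=0$ otherwise.

### 4.2. Lifting the Schur elements

**Lemma 4.1.** *There is an element $S'_\lambda\in U_{\mathcal A}$, supported on $\mathcal R$, with $S'_\lambda\approx S_\lambda$.*

*Proof.* Let $m=|\lambda|$. Take a small generic perturbation $\theta$ of $\partial$ with $\theta(\delta)=0$. For $0\le\alpha\le m\delta$, we then have $\theta(\alpha)=0$ only if $\alpha\in\mathbb N\delta$, and $\theta(\alpha)$ has the sign of $\partial(\alpha)$ whenever the latter is nonzero. In these dimensions, $\mathcal R_h\subset\mathcal R_\theta\subset\mathcal R$.

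For $j\le m$, define $H'_j$ like $H_j$, with $\mathcal R_\theta$ in place of $\mathcal R_h$. By Lemma 3.1, $H'_j\in U_{\mathcal A}$. Since $\|H_j\|\le\|H'_j\|\le\|\mathfrak m^{j\delta}\|$, statements (X1) and (B1) give $\|H'_j\|\to1$.

Riedtmann's formula gives
$$\sum_Xg^X_{MN}\frac{a_Ma_N}{a_X}=\frac{|\operatorname{Ext}^1(M,N)|}{|\operatorname{Hom}(M,N)|}=v^{-2\langle M,N\rangle}.$$
Therefore $r_{a\delta}(H'_{a+b})=H'_a\otimes H'_b$.

For a partition $\rho$ of $m$, put $H'_\rho=H'_{\rho_1}H'_{\rho_2}\cdots$. We compute $(H'_\rho,H'_\rho)$ using multiplicativity of $r$. By $(*)$ for $\theta$, only weights in $\mathbb N\delta$ contribute, and they produce no twists. Hence
$$\|H'_\rho\|^2=\sum_{(n_{ab})}\prod_{a,b}\|H'_{n_{ab}}\|^2,$$
summed over the matrices with entries in $\mathbb N$ whose row sums and column sums are $\rho$.

The number of these matrices is $\sum_\sigma K_{\sigma\rho}^2$, where the $K_{\sigma\rho}$ are Kostka numbers [M, I.6]. By (X1) this is also the limit of $\|H_\rho\|^2$, because $H_\rho=\sum_\sigma K_{\sigma\rho}S_\sigma$. Since $H_\rho=\operatorname{res}H'_\rho$ is an orthogonal projection of $H'_\rho$, we get $H'_\rho\approx H_\rho$. Take $S'_\lambda=\sum_\rho k_{\lambda\rho}H'_\rho$. ∎

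Since $\|S'_\lambda\|\to1$, there is a sign $\epsilon_\lambda$ such that $\epsilon_\lambda S'_\lambda$ is crystalline. We have $\epsilon_\emptyset=1$.

### 4.3. The sign depends only on the partition

**Proposition 4.2.** *For aperiodic $\omega=(\mathbf c,\lambda)$, we have $\epsilon_\lambda C(\omega)\in\mathbf B$ and $C(\omega)\approx N(\omega)$.*

*Proof.* We first construct a crystalline element that is $\approx\epsilon_\lambda N(\omega)$.

*The tubes.* Theorem C applies to every simple object $L$ of a nonhomogeneous tube. By (7), the Hall algebra of $\mathcal R$ is, isometrically, the tensor product of those of $\mathcal T_1,\dots,\mathcal T_s,\mathcal R_h$. The operator $\tilde f_L$ acts only on the factor containing $L$.

By (T), a suitable product $\tilde f$ of such operators therefore satisfies $\tilde fS_\lambda\approx\langle M(\mathbf c_0)\rangle S_\lambda$. By Theorem C, the element $\epsilon_\lambda\tilde fS'_\lambda$ is crystalline, is supported on $\mathcal R$, and is $\approx\epsilon_\lambda\langle M(\mathbf c_0)\rangle S_\lambda$.

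*The modules $M_t$.* Decompose each module along the list in §4.1. This writes $1_\nu$ as a sum of ordered products, with powers of $v$ as coefficients. The factors are elements $[M_t^a]$ and the sums in Lemma 3.1(a). For $\nu=a\beta_t$, the only term with a single nontrivial factor is $[M_t^a]$. By induction on height, $\langle M_t^a\rangle\in U_{\mathcal A}$. By Lemma 3.1(b) it is crystalline.

Let $t>0$, and let $x\in U$ be homogeneous, crystalline, and supported on modules whose summands all come before $M_t$. Choose a Weyl group element $w$ making exactly $\beta_1,\dots,\beta_t$ negative, and put $\theta=-\operatorname{ht}\circ w$. Then $\theta$ is positive on $M_1,\dots,M_t$ and negative on all other indecomposables.

By the vanishing of Hom, nonzero submodules of modules in the support of $x$ have $\theta<0$, and quotients of $M_t^a$ have $\theta\ge0$. So $x\in U^{<}$ and $\langle M_t^a\rangle\in U^{\ge}$. By Corollary 2.7, $x\langle M_t^a\rangle$ is crystalline.

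Similarly, let $t\le0$, and suppose that all summands in the support of $x$ come after $M_t$. Take $w$ making exactly $\beta_0,\dots,\beta_t$ negative, and put $\theta=\operatorname{ht}\circ w$. The same argument shows that $\langle M_t^a\rangle x$ is crystalline.

Attaching the factors one at a time and using (7), we find $b\in\mathbf B$ with $\epsilon_\lambda b\approx N(\omega)$.

*Identification.* By (X1) and (X2), the $E$-coordinates of $\epsilon_\lambda b-E(\omega)$ lie in $v^{-1}\mathbb Q[v^{-1}]$. By (X3), so do the $C$-coordinates of $\epsilon_\lambda b-C(\omega)$. These coordinates are bar-invariant, so they vanish. ∎

### 4.4. The sign of a partition

The next lemma compares counts of injective maps with counts of all maps.

**Lemma 4.3.** *Let $0\ne x\in\mathcal H_k$ have weight $\gamma$ and be supported on $\mathcal R$. Let $\nu$ be componentwise maximal such that $(x,\mathfrak m^\nu\mathcal H_k)\ne0$. Then $\partial(\nu)=0$.*

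*Proof.* Write $x=\sum x_M[M]$, and let $\operatorname{Inj}(N,M)$ be the set of injective homomorphisms. Put
$$\iota(N)=\sum_M\frac{x_M}{a_M}|\operatorname{Inj}(N,M)|,\qquad h(N)=\sum_M\frac{x_M}{a_M}|\operatorname{Hom}(N,M)|.$$
Sorting maps by their kernels gives $h(N)=\sum_{K\subset N}\iota(N/K)$. By (5), if $\underline{\dim}N=\gamma-\nu'$, then $(x,\mathfrak m^{\nu'}[N])$ is a positive multiple of $\iota(N)$.

Choose $N$ of dimension vector $\gamma-\nu$ with $\iota(N)\ne0$. By maximality of $\nu$, the function $\iota$ vanishes on all modules of strictly smaller dimension vector. So $h$ vanishes on them too, while $h(N)=\iota(N)\ne0$.

The module $N$ embeds in a regular module, so $N=X\oplus Y$ with $X$ preprojective and $Y$ regular. For regular $M$ of dimension vector $\gamma$ we have $\operatorname{Ext}^1(X,M)=0$, and hence $|\operatorname{Hom}(X,M)|=|k|^{\langle X,\gamma\rangle}$. Therefore
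$$h(N)=|k|^{\langle X,\gamma\rangle}h(Y).$$
It follows that $h(Y)\ne0$, which forces $Y=N$. Thus $\partial(\nu)=\partial(\gamma)-\partial(N)=0$. ∎

**Lemma 4.4.** *We have $\operatorname{res}C(0,\lambda)=S_\lambda$, and $\operatorname{res}C(\mathbf c,\lambda)=0$ for $\mathbf c\ne0$.*

*Proof.* The statement holds with $N$ in place of $C$. It then holds with $E$ in place of $C$, since each $(0,\rho)$ is aperiodic.

By the definition of the order, $(0,\rho)\preceq(\mathbf c,\lambda)$ forces $\mathbf c=0$. So (X3) gives the vanishing for $\mathbf c\neq0$. It also gives $\operatorname{res}C(0,\lambda)=\sum_\rho A_{\lambda\rho}S_\rho$, where $A$ is a unitriangular matrix with off-diagonal entries in $v^{-1}\mathbb Q[v^{-1}]$.

Now $S_\lambda$ is the restriction of the bar-invariant element $\sum_\rho k_{\lambda\rho}\,\mathfrak m^{\rho_1\delta}\mathfrak m^{\rho_2\delta}\cdots$. Expanding this element in the basis $C$ shows that $A^{-1}$ is bar-invariant. Hence $A$ is the identity. ∎

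**Proposition 4.5.** *We have $\epsilon_\lambda=1$ for all $\lambda$, and Theorem A(3) holds.*

*Proof.* Put $b_\lambda=\epsilon_\lambda C(0,\lambda)\in\mathbf B$. The elements $\epsilon_\lambda C(\mathbf c,\lambda)$ form a basis of $U$, so they exhaust $\mathbf B$. By Lemma 4.4,
$$\operatorname{res}y=\sum_{|\lambda|=m}\epsilon_\lambda\,(b_\lambda^*,y)\,S_\lambda\qquad(y\in U_{m\delta}).\tag{8}$$
Fix $\lambda$ with $|\lambda|=m>0$.

We claim that $b_\lambda^*$ is supported on $\mathcal R$. If $\partial(\alpha)<0$, then no regular module has a quotient of dimension vector $\alpha$, so $\operatorname{res}$ kills $U_\alpha U_{m\delta-\alpha}$. By (8), $r_\alpha(b_\lambda^*)=0$ for such $\alpha$.

A nonregular module of dimension vector $m\delta$ has the form $X\oplus Y$, where $X\ne0$ is its preprojective part. By (7),
$$(b_\lambda^*,\langle X\oplus Y\rangle)=(r(b_\lambda^*),\langle X\rangle\otimes\langle Y\rangle)=0.$$
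This proves the claim.

Apply (1) successively for $i=1,\dots,n$. We obtain $\nu\in\mathbb NI$ and $b'\in\mathbf B$ such that
$$(b_\lambda^*,\mathfrak m^\nu b')=1,\qquad(b_\lambda^*,\mathfrak m^{\nu'}U)=0\ \text{ for all lexicographically larger }\nu'.\tag{9}$$
Here $\nu\ne0$, since $b_\lambda^*$ is not orthogonal to every $u_iU$.

The adjoint of multiplication by $\mathfrak m^{\nu'}$ is computed from $r$, so it commutes with specialization. Hence the vanishing in (9) also holds with $\mathcal H_k$ in place of $U$. Lemma 4.3 now gives $\partial(\nu)=0$.

It follows that $\operatorname{res}(\mathfrak m^\nu b')=\operatorname{res}(\mathfrak m^\nu)\operatorname{res}(b')$. By (8) and (9), the coefficient of $S_\lambda$ in this product is $\epsilon_\lambda$. So both factors are nonzero. This means that $\nu=j\delta$ with $j>0$, and $b'=b_\rho$ with $|\rho|=m-j$. We obtain
$$\epsilon_\lambda=\epsilon_\rho\cdot(\text{coefficient of }S_\lambda\text{ in }H_jS_\rho).$$
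By Pieri's rule this coefficient is $0$ or $1$. Thus $\epsilon_\lambda=\epsilon_\rho$, and induction on $m$ gives $\epsilon_\lambda=1$.

Finally, (8) and (9) show that $j$ is the largest integer for which $S_\lambda$ occurs in some $H_jS_\sigma$. By Pieri's rule, $j=\lambda_1$ and $\rho=(\lambda_2,\lambda_3,\dots)$. The string of $b_\lambda$ is $\nu$ followed by the string of $b'$. This proves Theorem A(3) by induction. ∎

Propositions 4.2 and 4.5 show that the $C(\omega)$ form the canonical basis. By [XX, Theorem 7.1], $\Xi(C(\mathbf c,t_\lambda))=\pm B(\mathbf c,t_\lambda)$. Both $\Xi(C(\mathbf c,t_\lambda))$ and $B(\mathbf c,t_\lambda)$ lie in the geometric canonical basis, so the sign is $+$. This proves Theorem A(1).

### 4.5. Integrality

We use a variant of the auxiliary elements in the proof of [XX, Lemma 5.14]. Define $\tilde H_j$ like $H_j$, with $\mathcal R$ in place of $\mathcal R_h$, and put
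$$\tilde S_\lambda=\sum_\rho k_{\lambda\rho}\tilde H_{\rho_1}\tilde H_{\rho_2}\cdots.$$
These elements lie in $U_{\mathcal A}$ by Lemma 3.1.

Let $\mathcal N$ be the $\mathcal A$-algebra spanned by the $\langle M(\mathbf c_0)\rangle$. It commutes with the $H_j$. Splitting off the homogeneous summand of a regular module gives $\tilde H_j\in H_j+\sum_{a<j}\mathcal NH_a$. Hence
$$\tilde S_\lambda\in S_\lambda+\sum_{|\rho|<|\lambda|}\mathcal NS_\rho.$$

For aperiodic $\omega=(\mathbf c,\lambda)$ with $\mathbf c_0=(\xi_1,\dots,\xi_s)$, put
$$Z(\omega)=\langle M(\mathbf c_-)\rangle\,b_{\xi_1}\cdots b_{\xi_s}\,\tilde S_\lambda\,\langle M(\mathbf c_+)\rangle.$$
We have shown that all $\langle M_t^a\rangle$ and all $\langle L^a\rangle$ lie in $U_{\mathcal A}$, so $Z(\omega)\in U_{\mathcal A}$. By (T),
$$Z(\omega)\in N(\omega)+\sum_{\omega'\prec\omega}\mathcal A\,N(\omega').$$

Reading off the aperiodic coordinates shows that the matrix expressing the $Z$'s in the $E$'s is unitriangular over $\mathcal A$. Inverting it, we see that each $E(\omega)$ lies in $U_{\mathcal A}$ and in the $\mathcal A$-span of the $N$'s.

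The $C$'s form the $\mathcal A$-basis $\mathbf B$. So the unitriangular matrix expressing the $E$'s in the $C$'s has entries in $\mathcal A$, and so does its inverse. Hence the $E$'s form an $\mathcal A$-basis of $U_{\mathcal A}$, and each $C(\omega)$ has $E$-coordinates and $N$-coordinates in $\mathcal A$.

Since $C(\omega)\approx N(\omega)$, statement (X1) puts the off-diagonal coordinates in $\mathcal A\cap v^{-1}\mathcal O=v^{-1}\mathbb Z[v^{-1}]$. This proves Theorem A(2). ∎
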